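\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\tD}{\tilde D}

\begin{document}

\title[Aligning the elasticity difference tensor]{Aligning the elasticity difference tensor with the material metric: the general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaz and Brito found the equations under which eigendirections of the pulled-back material metric are principal directions of the elasticity difference tensor, and left their general solution open. These equations are here solved locally, on an open dense set, with no assumption of symmetry, stationarity or vanishing vorticity. If all three directions are aligned and the linear particle densities are distinct and non-constant, the solutions form five explicit families. Constant and repeated densities are also classified, and the problem for a single direction is reduced to a well-posed Cauchy problem. A totally aligned medium cannot expand along a principal axis about which it rotates, and a generic metric has no aligned direction at any event. Two rotating, totally aligned solutions of the Einstein equations are constructed, one of which also expands.
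\end{abstract}

\maketitle

\section{Introduction}

General relativistic elasticity owes much of its development to the modelling of neutron star crusts. Its modern form goes back to Carter and Quintana \cite{CQ}, with later formulations by Kijowski and Magli \cite{KM} and by Karlovini and Samuelsson \cite{KS}. It has since been applied to rotating bodies \cite{ABS} and, extensively, to spherical ones \cite{BCV,ANPR}. In \cite{KS}, spatial variations of the strain enter the equations of motion through the elasticity difference tensor $S^a{}_{bc}$.

Vaz and Brito \cite{VB} decomposed $S$ along the eigenvectors of the pulled-back material metric, obtaining three symmetric tensors $M_1,M_2,M_3$. Their two theorems give conditions for one of those eigenvectors to be an eigenvector of a given $M_\al$. From them they derived a system of differential equations expressing that it is an eigenvector of all three, a property we call alignment. They did not solve this system, and they asserted without proof that it fails in general. The same conditions are studied in \cite{Brito}, and $S$ is computed for non-static spherical bodies in \cite{BCV}.

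The closest geometric result known to us concerns pairs of metrics on one manifold. Building on work of Nijenhuis, Dubrovin and Ferapontov, Mokhov \cite{Mokhov} proved that two ``almost compatible'' metrics with distinct relative eigenvalues are diagonal in common coordinates, each eigenvalue depending only on its own coordinate. For an irrotational flow with distinct eigenvalues, alignment of all three directions is this condition on each rest hypersurface. Family I of Theorem \ref{five} is therefore Mokhov's normal form with time as a parameter, and the rigid family II is the same normal form on the space of flowlines. A medium which both rotates and deforms has neither rest hypersurfaces nor a quotient metric, and this is where the new solutions occur.

We give the general solution of the alignment equations, both for three directions (Theorems \ref{main}--\ref{rep}) and for one (Theorem \ref{one}), and we prove a strong form of the genericity assertion (Theorem \ref{gen}). The classification is local and holds on an open dense set. One class in Theorem \ref{main} is described by an evolution equation, which we solve for analytic data. As in \cite{VB}, the theorems do not assume the field equations, so they apply to every equation of state. We do not determine all the solutions which also satisfy the field equations.

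Section 2 sets up the formalism and section 3 contains the theorems. In section 4 two rotating solutions of the Einstein equations are constructed.

\section{General results}

Let $U$ be a region of a space-time with metric $g$ of signature $(-,+,+,+)$. A configuration is a submersion $\Psi:U\to\X$ with timelike fibres, where the material space $\X$ is a $3$-manifold with a Riemannian metric $k$. All objects are smooth. Let $u$ be the unit velocity, $H=u^\perp$, $\pi$ the orthogonal projection onto $H$, and $h_{ab}=g_{ab}+u_au_b$. The pull-back $\Psi^*k$ is also written $k$.

A \emph{principal tetrad} is an orthonormal tetrad $(u,e_1,e_2,e_3)$ such that $k(e_\al,e_\bt)=n_\al^2\delta_{\al\bt}$. The $n_\al>0$ are the linear particle densities. We put
\[
E_\al=e_\al/n_\al,\qquad \ell_\al=n_\al^{-2},
\]
so that the $E_\al$ are $k$-orthonormal and $h(E_\al,E_\bt)=\ell_\al\delta_{\al\bt}$. Greek indices are not summed. When $\al,\bt,\ga$ occur together they are a cyclic permutation of $1,2,3$, and $P_\ga$ is the plane field spanned by $E_\al,E_\bt$. The expansion tensor is $\Theta_{ab}=\frac12\mathcal L_uh_{ab}=\sigma_{ab}+\frac13\Theta h_{ab}$. The components of the vorticity vector are, up to a common sign, $\omega_\ga=-\frac12g([e_\al,e_\bt],u)$.

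There are two natural connections on $H$. One is $D_XY=\pi\nabla_XY$, which preserves $h$. The other, $\tD$, is the pull-back of the Levi-Civita connection $\nabla^k$ of $\X$ under the identification $H\cong\Psi^*T\X$. It preserves $k$ and satisfies
\begin{equation}\label{tor}
\tD_X(\pi Y)-\tD_Y(\pi X)=\pi[X,Y]
\end{equation}
for all vector fields on $U$. The elasticity difference tensor is
\[
S(X,Y)=\tD_XY-D_XY,\qquad X,Y\in H .
\]
It is symmetric by \eqref{tor}. The usual permutation of arguments, applied to $\tD k=0$, gives the formula $2k_{ma}S^a{}_{bc}=D_bk_{mc}+D_ck_{mb}-D_mk_{bc}$ of \cite{KS,VB}. Applied to $Dh=0$, it gives
\begin{equation}\label{kos}
2h(S(X,Y),Z)=(\tD_Zh)(X,Y)-(\tD_Xh)(Y,Z)-(\tD_Yh)(X,Z).
\end{equation}

Introduce the one-forms $\varpi_\ga$ and the scalars $\tau_\ga$ by
\[
\varpi_\ga(X)=k(\tD_XE_\al,E_\bt),\qquad \tau_\ga=\varpi_\ga(E_\ga).
\]
For every vector $X$ one has
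\begin{equation}\label{Dh}
(\tD_Xh)(E_\al,E_\al)=X\ell_\al,\qquad
(\tD_Xh)(E_\al,E_\bt)=(\ell_\al-\ell_\bt)\varpi_\ga(X).
\end{equation}

We will work in comoving charts. Let $t$ be any function with $u(t)>0$; its level sets need not be spacelike. Then $(t,\Psi)$ identifies $U$ locally with an open subset of $\mathbb R\times\X$, and $u=N^{-1}\pa_t$. The vectors $F_\al=\Psi_*E_\al$ form a $t$-dependent orthonormal frame of $(\X,k)$, with dual frame $\vartheta^\al$. Regarding the $F_\al$ as tangent to the level sets of $t$, we have
\begin{equation}\label{g}
E_\al=F_\al-A_\al\pa_t,\qquad
g=-N^2\Big(dt+\sum_\al A_\al\vartheta^\al\Big)^2+\sum_\al n_\al^{-2}(\vartheta^\al)^2
\end{equation}
for some functions $A_\al$. Conversely, any choice of $F_\al$, $A_\al$, $n_\al>0$ and $N>0$ defines a metric and a principal tetrad.

The quantities
\[
\Omega_\ga=\varpi_\ga(\pa_t)=k(\pa_tF_\al,F_\bt),\qquad
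c_{\ga\delta}=\varpi_\ga(F_\delta)=k(\nabla^k_{F_\delta}F_\al,F_\bt)
\]
depend only on $k$ and the frame $F$, and
\begin{equation}\label{tau}
\tau_\ga=c_{\ga\ga}-A_\ga\Omega_\ga .
\end{equation}
By \eqref{tor}, $\tD_uh=\mathcal L_uh$ on $H$. Hence \eqref{Dh} gives the tetrad components
\begin{equation}\label{kin}
\Theta_{\al\al}=-u(\ln n_\al),\qquad
\sigma_{\al\bt}=\frac{n_\al n_\bt}{2N}(\ell_\al-\ell_\bt)\Omega_\ga .
\end{equation}
Equation \eqref{tor} also gives the commutators
\begin{align}
[E_\al,E_\bt]&\equiv(\tau_\al+\tau_\bt)E_\ga+\frac{2\omega_\ga}{n_\al n_\bt}\,u\pmod{P_\ga},\label{c1}\\
[\pa_t,E_\al]&\equiv\Omega_\ga E_\bt-\Omega_\bt E_\ga\pmod{u}.\label{c2}
\end{align}
In the same way $\vartheta^\ga([F_\al,F_\bt])=c_{\al\al}+c_{\bt\bt}$. By the Frobenius theorem, at a fixed $t$ the $F_\al$ are tangent to the coordinate lines of an orthogonal chart of $k$ iff $c_{11}=c_{22}=c_{33}=0$. We refer to this classical fact as Dupin's criterion.

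The points near which the multiplicities of the $n_\al$ are constant form an open dense set, and near each of them there is a smooth principal tetrad. Having fixed one, we call such a point \emph{regular} if each of the functions $\omega_\al$, $\Omega_\al$, $u(n_\al)$, $e_\al(n_\al)$ is either non-zero at the point or identically zero near it. This removes the boundaries of finitely many closed sets, so regular points are again open and dense.

\section{Principal Directions of the Elasticity Difference Tensor}

The tensors of \cite{VB} are $M_\al(X,Y)=h(S(X,Y),e_\al)$. We call a unit eigenvector $e\in H$ of $k^a{}_b$ \emph{aligned} if it is an eigenvector of all three. Equivalently,
\[
S(e,Y)=0\quad\text{for all } Y\in H \text{ orthogonal to } e .
\]
The configuration is \emph{totally aligned} if at each point $H$ has an orthonormal basis of aligned vectors. If two members of a principal tetrad are aligned, so is the third, because $S$ is symmetric. Thus only the problems for one and for three directions arise.

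Put $\zeta_\ga=(\ell_\al-\ell_\bt)\tau_\ga$. From \eqref{kos} and \eqref{Dh},
\begin{gather*}
2h(S(E_\al,E_\bt),E_\al)=-E_\bt\ell_\al,\qquad
2h(S(E_\al,E_\bt),E_\bt)=-E_\al\ell_\bt,\\
2h(S(E_\al,E_\bt),E_\ga)=\zeta_\ga-\zeta_\al-\zeta_\bt .
\end{gather*}
Therefore $e_1$ is aligned iff
\begin{equation}\label{A1}
E_2n_1=E_3n_1=0,\qquad E_1n_2=E_1n_3=0,\qquad \zeta_1=0,\qquad\zeta_2=\zeta_3,
\end{equation}
and all three $e_\al$ are aligned iff
\begin{equation}\label{A3}
E_\al n_\ga=E_\bt n_\ga=0,\qquad(\ell_\al-\ell_\bt)\tau_\ga=0\qquad(\ga=1,2,3).
\end{equation}
These are the conditions of \cite{VB}, written with the material connection. In this form $N$ is absent, and by \eqref{tau} the $A_\al$ enter only algebraically. The function $N$ is arbitrary in all the results of this section.

We begin with distinct densities. By \eqref{kin}, the class number in the next theorem is the number of non-zero components among $\sigma_{12},\sigma_{23},\sigma_{31}$.

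\begin{thm}\label{main}
Suppose that $n_1,n_2,n_3$ are distinct. Near a regular point, the configuration is totally aligned iff, after relabelling the $e_\al$, changing their signs and choosing $t$ suitably, the data in \eqref{g} satisfy {\rm(i)} and {\rm(ii)}.

\smallskip
\noindent{\rm(i)} The pair $(F,A)$ belongs to one of the following classes.
\begin{description}
\item[Class 0] $k=\sum_\al L_\al^2(dx^\al)^2$ in a chart of $\X$, $F_\al=L_\al^{-1}\pa_\al$, and the $A_\al$ are arbitrary.
\item[Class 1] $k=e^{2\phi}[(dx^1)^2+(dx^2)^2]+L^2(dx^3)^2$, where $\phi,L$ are functions on $\X$,
\[
F_1=e^{-\phi}(\cos t\,\pa_1+\sin t\,\pa_2),\quad
F_2=\pa_tF_1,\quad F_3=L^{-1}\pa_3,
\]
$A_1,A_2$ are arbitrary, and $A_3=0$.
\item[Class 2] $F$ solves the evolution equations
\begin{equation}\label{flow}
\Omega_1=0,\qquad\Omega_2=c_{12}+c_{21},\qquad\Omega_3=c_{13}+c_{31},
\end{equation}
with $\Omega_2\Omega_3\neq0$ and with $c_{11}=0$ initially. $A_1$ is arbitrary, $A_2=c_{22}/\Omega_2$ and $A_3=c_{33}/\Omega_3$.
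\item[Class 3] $F$ is any frame with $\Omega_1\Omega_2\Omega_3\ne0$, and $A_\ga=c_{\ga\ga}/\Omega_\ga$ for all $\ga$.
\end{description}

\noindent{\rm(ii)} Each density $n_\ga$ is given by the applicable rule.
\begin{enumerate}
\item[\rm(a)] If $\omega_\ga\equiv0$, then $P_\ga$ is integrable and $n_\ga$ is an arbitrary function of its two independent first integrals.
\item[\rm(b)] If $\omega_\ga\ne0$ and $\pa_tF_\ga\equiv0$, then $F_\ga$ is normal to a family of surfaces $x^\ga=\mathrm{const}$ in $\X$, and $n_\ga$ is an arbitrary function of $x^\ga$.
\item[\rm(c)] If $\omega_\ga\ne0$ and $\pa_tF_\ga\ne0$, then $n_\ga$ is constant.
\end{enumerate}
\end{thm}

Whether $\omega_\ga$ vanishes depends only on $(F,A)$, so the choices in (i) and (ii) can be made one after the other.

\begin{proof}
By \eqref{A3} we must solve $\tau_1=\tau_2=\tau_3=0$, and then $E_\al n_\ga=E_\bt n_\ga=0$.

\emph{Step 1: the equations $\tau_1=\tau_2=\tau_3=0$ are equivalent to} (i). This step does not involve the densities. We distinguish cases by the number of non-zero $\Omega_\ga$.

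If all $\Omega_\ga$ vanish, then $F$ is independent of $t$ and $\tau_\ga=c_{\ga\ga}$. Dupin's criterion gives class 0. If none vanishes, \eqref{tau} gives class 3.

Suppose that $\Omega_1=\Omega_2=0$ and $\Omega_3\ne0$. Changing the sign of $F_2$ if necessary, we have $\Omega_3>0$. The field $F_3$ is independent of $t$, and so is the bilinear form $b(X,Y)=k(\nabla^k_XF_3,Y)$ on $F_3^\perp$. We have
\[
\tau_1=-b(F_1,F_2),\qquad\tau_2=b(F_2,F_1).
\]
If both vanish, $b$ is symmetric. Then $F_3^\perp$ is integrable and $b$ is the second fundamental form of its leaves. Differentiating $b(F_1,F_2)=0$ in $t$ gives
\[
\Omega_3\,[\,b(F_2,F_2)-b(F_1,F_1)\,]=0,
\]
so the leaves are umbilic. Label them by $x^3$, take isothermal coordinates $x^1,x^2$ on one leaf, and extend these to be constant along $F_3$. Then $\pa_3=LF_3$, and the $x^3$-derivative of the leaf metric is $2Lb$, a multiple of that metric. Hence $k$ has the form stated in class 1. Conversely, for such a metric the leaves are umbilic, so $\tau_1=\tau_2=0$.

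After replacing $x^2$ by $-x^2$ if necessary, $(F_1,F_2)$ is obtained from $e^{-\phi}(\pa_1,\pa_2)$ by a rotation through an angle $\psi$. Thus $\varpi_3=d\psi+\bar\varpi_3$, where $\bar\varpi_3$ belongs to the unrotated frame. The form $\bar\varpi_3$ vanishes on $\pa_t$ and, by Dupin's criterion, on $F_3$. It follows that $\pa_t\psi=\Omega_3>0$ and $\tau_3=E_3\psi$. We may therefore take $t=\psi$, and then $\tau_3=-A_3$. This gives class 1.

Suppose finally that $\Omega_1=0$ and $\Omega_2\Omega_3\neq0$. The equations $\tau_2=\tau_3=0$ determine $A_2,A_3$, while $\tau_1=0$ reads $c_{11}=0$. Here
\[
\pa_tF_1=\Omega_3F_2-\Omega_2F_3,\qquad\pa_tF_2=-\Omega_3F_1,\qquad\pa_tF_3=\Omega_2F_1 .
\]
Differentiating $c_{11}=k(\nabla^k_{F_1}F_2,F_3)$, we obtain
\begin{equation}\label{prop}
\pa_tc_{11}=\Omega_3(c_{12}+c_{21})-\Omega_2(c_{13}+c_{31}).
\end{equation}
So \eqref{flow} preserves $c_{11}=0$, and every pair of class 2 is a solution.

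Conversely, if $c_{11}\equiv0$, then \eqref{prop} gives a function $s$ with $c_{1\delta}+c_{\delta1}=s\Omega_\delta$ for $\delta=2,3$. Under a change of time function $t\mapsto t'$ the forms $\varpi_\ga$ are unchanged, while
\[
\pa_{t'}=(\pa_tt')^{-1}\pa_t,\qquad F'_\delta=F_\delta-(F_\delta t')\pa_{t'} .
\]
Since $\Omega_1=0$, this gives $s'=(s\pa_t-F_1)t'$. Choose a surface $\Sigma\subset\X$ transverse to $F_1$, and solve the linear equation $(s\pa_t-F_1)t'=1$ with $t'=t$ on $\Psi^{-1}(\Sigma)$. On that hypersurface $\pa_tt'=1$, so $t'$ is an admissible time function nearby. With this choice \eqref{flow} holds.

\emph{Step 2: if $\tau_\al+\tau_\bt=0$, the equations $E_\al n_\ga=E_\bt n_\ga=0$ are equivalent to the rule in} (ii). If $\omega_\ga\equiv0$, then $P_\ga$ is involutive by \eqref{c1}, and the Frobenius theorem gives (a).

Let $\omega_\ga\ne0$. Applying \eqref{c1} to $n_\ga$ gives $u(n_\ga)=0$. Applying $[\pa_t,E_\al]$ and $[\pa_t,E_\bt]$ to $n_\ga$ and using \eqref{c2}, we then find
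\begin{equation}\label{last}
\Omega_\bt\,E_\ga n_\ga=\Omega_\al\,E_\ga n_\ga=0 .
\end{equation}
Now $\pa_tF_\ga=\Omega_\bt F_\al-\Omega_\al F_\bt$. If this is non-zero, \eqref{last} gives $dn_\ga=0$, which is (c). If it vanishes identically, then $c_{\al\al}+c_{\bt\bt}=\tau_\al+\tau_\bt=0$, so $F_\ga$ is normal to surfaces $x^\ga=\mathrm{const}$ in $\X$. The functions annihilated by $u,E_\al,E_\bt$ are exactly the functions of $x^\ga$, which is (b).
\end{proof}

Classes 0 and 3 occur for every material metric. For class 0 this is the theorem of DeTurck and Yang \cite{DY} that every smooth Riemannian $3$-metric has local orthogonal coordinates. Class 1 occurs exactly when $k$ has a local foliation by umbilic surfaces.

Class 2 occurs for every analytic $k$. Indeed, \eqref{flow} expresses $\pa_tF$ through $F$ and its first spatial derivatives, so the Cauchy--Kovalevskaya theorem applies. To obtain initial data, choose $F_1$ freely, choose $F_2,F_3$ on a transverse surface, and extend them by the ordinary differential equation $c_{11}=0$. Rotating $F_2,F_3$ through an angle $\psi$, with $F_1\psi=0$ and $\psi=0$ at a given point, adds $F_2\psi$ and $F_3\psi$ to the last two right-hand sides of \eqref{flow} at that point. Both can thus be made non-zero.

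When no density is constant, the solutions can be written out in full.

\begin{thm}\label{five}
Suppose that $n_1,n_2,n_3$ are distinct and that $dn_\al\neq0$ for each $\al$. Near a regular point, the configuration is totally aligned iff, up to the choices allowed in Theorem \ref{main}, it belongs to one of five families.

In family {\rm I}, $A_\al=0$ and $n_\al=n_\al(t,y^\al)$, where $(y^1,y^2,y^3)$ is any $t$-dependent orthogonal chart of $k$ and $F$ is its normalised coordinate frame.

In families {\rm II--IV}, $k=\sum L_\al^2(dx^\al)^2$ and
$g=-N^2\eta^2+\sum n_\al^{-2}L_\al^2(dx^\al)^2$, with
\[
\begin{array}{|c|c|c|c|c|}\hline
&\eta&n_1&n_2&n_3\\ \hline
{\rm II}&dt+\sum B_\al dx^\al&n_1(x^1)&n_2(x^2)&n_3(x^3)\\
{\rm III}&dt+B\,dx^1&n_1(t)&n_2(x^2)&n_3(x^3)\\
{\rm IV}&dt+(\pa_1f/\pa_tf)\,dx^1&n_1(t)&f(t,x^1,x^2)&n_3(x^3)\\ \hline
\end{array}
\]
Here $B_\al$ and $B$ are arbitrary functions of all four coordinates, and $\pa_tf\ne0$.

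In family {\rm V}, $k$ and $F$ are as in class 1, $n_3=n_3(x^3)$, the densities $n_1,n_2$ are arbitrary functions of $(t,x^1,x^2)$ with $\pa_tn_1\,\pa_tn_2\ne0$, and
\[
A_1=\frac{F_1n_2}{\pa_tn_2},\qquad A_2=\frac{F_2n_1}{\pa_tn_1},\qquad A_3=0 .
\]
\end{thm}

\begin{proof}
In each family $\tau_\ga=0$, by Dupin's criterion or by Step 1. The remaining equations in \eqref{A3} follow on substituting $E_\al=F_\al-A_\al\pa_t$.

Conversely, assume total alignment. If the vorticity vanishes, choose $t$ so that $A_\al=0$. By rule (a), $P_\ga$ has first integrals $t$ and $y^\ga$. At fixed $t$ the differential of $y^\ga$ is a non-zero multiple of $\vartheta^\ga$. This is family I.

Otherwise we may assume $\omega_3\ne0$. As $dn_3\ne0$, rule (b) applies. So $\Omega_1=\Omega_2=0$ and $n_3=n_3(x^3)$, and the class is 0 or 1.

In class 0, a density with $u(n_\al)\equiv0$ depends only on $x^\al$. If this holds for both $n_1$ and $n_2$, we have family II. If not, assume $u(n_1)\neq0$ and take $t=\pm n_1$. Then $E_2n_1=E_3n_1=0$ means $A_2=A_3=0$. If $u(n_2)\equiv0$, we have family III. If $u(n_2)\ne0$, then $E_3n_2=0$ gives $n_2=f(t,x^1,x^2)$, and $E_1n_2=0$ determines $A_1$. This is family IV.

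In class 1, the derivation of \eqref{last} shows that $u(n_1)\equiv0$ would imply $dn_1=0$. Hence $\pa_tn_1\ne0$, and likewise $\pa_tn_2\ne0$. Since $A_3=0$, the equations $E_3n_1=E_3n_2=0$ say that $n_1,n_2$ do not depend on $x^3$. The equations $E_1n_2=E_2n_1=0$ determine $A_1,A_2$. This is family V.
\end{proof}

We turn to repeated densities. Here we need the familiar identity $\omega_\ga\,u(f)=0$ for a scalar with $Df=0$, which follows from \eqref{c1}. Such a scalar is constant where the vorticity is non-zero. Where the vorticity vanishes identically, it is an arbitrary function of the label of the rest hypersurfaces.

\begin{thm}\label{rep}
Near a regular point the following hold.
\begin{enumerate}
\item[\rm(i)] If $n_1=n_2=n_3$, the configuration is totally aligned iff $Dn_1=0$, and then $S=0$.
\item[\rm(ii)] If $n_1=n_2\ne n_3$, it is totally aligned iff $Dn_1=0$, $n_3$ is given by rules {\rm(a)--(c)} of Theorem \ref{main}, and one of the following holds:
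\begin{itemize}
\item $\pa_tF_3\equiv0$, $F_3$ is normal to a family of surfaces in $\X$, and the $A_\al$ are arbitrary;
\item $F_3$ is any unit field with $\pa_tF_3\ne0$, and the $A_\al$ satisfy the single linear equation $\Omega_1A_1+\Omega_2A_2=c_{11}+c_{22}$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
The multiplicities are constant, so any orthonormal eigenbasis at a point extends to a smooth principal tetrad. Total alignment at that point thus means that \eqref{A3} holds there for some tetrad. In case (i), \eqref{A3} reduces to $Dn_1=0$, and then $Dk=D(n_1^2h)=0$.

In case (ii), the equations for the densities say that $Dn_1=0$ and that $P_3$ annihilates $n_3$. These statements do not depend on the tetrad. The other equations are $\tau_1=\tau_2=0$. They say that the bilinear form $k(\tD_XE_3,Y)$ on $P_3$ is diagonal in the basis $E_1,E_2$. Such an orthonormal basis exists iff the form is symmetric, that is, iff $\tau_1+\tau_2=0$ in any one tetrad. By \eqref{tau}, this is the stated alternative. Step 2 of the proof of Theorem \ref{main} now applies to $n_3$.
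\end{proof}

Although $S$ contains only spatial derivatives, alignment restricts the motion.

\begin{cor}\label{excl}
For any smooth principal tetrad of a totally aligned configuration,
\begin{equation}\label{law}
\omega_1\Theta_{11}=\omega_2\Theta_{22}=\omega_3\Theta_{33}=0
\end{equation}
at every point. For each subset $I\subset\{1,2,3\}$, there is a totally aligned configuration with $\Theta_{\ga\ga}\ne0$ for all $\ga\in I$ and $\omega_\ga\ne0$ for all $\ga\notin I$.
\end{cor}

\begin{proof}
At a regular point with $\omega_\ga\ne0$, Theorems \ref{main} and \ref{rep} give $u(n_\ga)=0$. By \eqref{kin} and continuity, \eqref{law} holds everywhere. For sets $I$ with $3$, $2$, $1$ and $0$ elements, take respectively family I with all $\pa_tn_\al\ne0$, family IV with $\pa_2(\pa_1f/\pa_tf)\ne0$, family III with $B=x^2+x^3$, and family II with $(B_1,B_2,B_3)=(x^2,x^3,x^1)$.
\end{proof}

Next we solve \eqref{A1}, the problem for one direction. If all three densities agree on an open set, \eqref{A1} gives $Dn_1=0$ and Theorem \ref{rep} applies, so we exclude that case. The method is to choose unknowns for which the system becomes diagonal, an idea used in \cite{DY} for a different problem of elasticity.

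Let $V_1,V_2,V_3$ be a $t$-dependent orthonormal frame of $(\X,k)$. For two angles $\chi,\psi$, put $V'=-\sin\chi\,V_1+\cos\chi\,V_2$ and
\begin{equation}\label{ang}
\begin{gathered}
F_1=\cos\chi\,V_1+\sin\chi\,V_2,\\
F_2=\cos\psi\,V'+\sin\psi\,V_3,\qquad F_3=-\sin\psi\,V'+\cos\psi\,V_3 .
\end{gathered}
\end{equation}
Let $\hat\varpi_\ga$ be the forms $\varpi_\ga$ computed as though $\chi,\psi$ were constants, and set
\[
W=(\ell_3-\ell_1)\sin\psi\,E_2+(\ell_2-\ell_1)\cos\psi\,E_3 .
\]

\begin{thm}\label{one}
Near a regular point at which the densities are not all equal, the field $e_1$ is aligned iff one of the following holds, for a suitable choice of $t$ and of $e_2,e_3$.
\begin{enumerate}
\item[\rm(i)] $n_1$ is a function on $\X$ with $dn_1\ne0$, $F_1$ is normal to its level surfaces, and $n_2,n_3$ are constant along $E_1$. Moreover, either $n_2=n_3$, or $(F,A)$ is of class 0 or 1 up to relabelling.
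\item[\rm(ii)] Either $n_1$ is constant, or $n_1=n_1(t)$ and $A_2=A_3=0$. Moreover, $F$ has the form \eqref{ang} with $W\ne0$, and
\begin{equation}\label{diag}
\begin{gathered}
E_1n_2=0,\qquad E_1n_3=0,\qquad E_1\psi=-\hat\varpi_1(E_1),\\
W\chi=(\ell_1-\ell_3)\hat\varpi_2(E_2)+(\ell_1-\ell_2)\hat\varpi_3(E_3).
\end{gathered}
\end{equation}
\end{enumerate}
In {\rm(ii)} one may prescribe $k$, $V_\al$, $n_1$ and $A_\al$ freely, subject to the stated alternative. Any smooth values of $(n_2,n_3,\psi,\chi)$ on a hypersurface transverse to the resulting $E_1$ and $W$ then determine a unique local smooth solution.
\end{thm}

\begin{proof}
Suppose first that $u(n_1)\equiv0$ and $dn_1\ne0$. The equations $E_2n_1=E_3n_1=0$ say that $F_1$ is normal to the level surfaces of $n_1$ in $\X$. In that case $\Omega_2=\Omega_3=0$ and $\tau_2+\tau_3=c_{22}+c_{33}=0$. Consequently
\[
\zeta_1=(\ell_2-\ell_3)\tau_1,\qquad\zeta_2-\zeta_3=(\ell_3-\ell_2)\tau_2 .
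\]
These vanish iff $n_2=n_3$ or all $\tau_\ga$ vanish. By Step 1 of the proof of Theorem \ref{main}, \eqref{A1} is then equivalent to (i).

In the remaining cases, either $n_1$ is constant or $u(n_1)\neq0$. In the latter take $t=\pm n_1$, so that $E_2n_1=E_3n_1=0$ becomes $A_2=A_3=0$. If $n_2\ne n_3$, then $\zeta_1=0$ means $\tau_1=0$. If $n_2=n_3$, we can arrange $\tau_1=0$ by rotating $e_2,e_3$, since this is an ordinary differential equation along $E_1$ for the angle.

Any frame $F$ has the form \eqref{ang} with $\chi=0$ and $\psi=\pi/4$ for a suitable $V$, and then $W\neq0$. For general $\chi,\psi$, differentiation of \eqref{ang} gives
\[
\varpi_1=\hat\varpi_1+d\psi,\qquad
\varpi_2=\hat\varpi_2+\sin\psi\,d\chi,\qquad
\varpi_3=\hat\varpi_3+\cos\psi\,d\chi .
\]
Hence $\tau_1=0$ and $\zeta_2=\zeta_3$ are the last two equations of \eqref{diag}. This proves the equivalence.

The coefficients and right-hand sides of \eqref{diag} contain no derivatives of the unknowns, and each equation differentiates a different unknown along one vector field. Take coordinates $(z^0,\dots,z^3)$ in which the initial hypersurface is $z^0=0$, and divide each equation by its coefficient of $\pa/\pa z^0$. The system for $Y=(n_2,n_3,\psi,\chi)$ becomes
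\[
\frac{\pa Y}{\pa z^0}+\sum_{j=1}^3C_j(z,Y)\frac{\pa Y}{\pa z^j}=R(z,Y),
\]
with real diagonal matrices $C_j$. It is quasilinear symmetric hyperbolic, so smooth data determine a unique local smooth solution \cite[Chapter 16]{Taylor}.
\end{proof}

Finally, we make precise the assertion in \cite{VB} that alignment fails in general.

\begin{thm}\label{gen}
Fix $U$, $\Psi$ and $k$. Among the Lorentz metrics on $U$ for which the flowlines are timelike, those having no aligned vector at any point form an open dense set in the Whitney $C^\infty$ topology.
\end{thm}

\begin{proof}
Take components in a fixed local orthonormal frame of $(\X,k)$. The $1$-jet of $g$ determines $(h,S)\in\mathbb R^6\times\mathbb R^{18}$, and this map is a submersion. Indeed, $h$ is freely specifiable as part of the $0$-jet. With the $0$-jet fixed, the spatial derivatives of $h$ in a comoving chart give every value of $\tD h$ on $H$, and hence every value of $S$ by \eqref{kos}.

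Fix a $k$-unit vector $e$. The requirement that $e$ be an eigenvector of $h$ imposes two linear conditions on $h$. When it holds, the orthogonal complements of $e$ for $h$ and $k$ agree. The requirement that $S(e,\cdot)$ vanish on the $k$-orthogonal complement imposes six linear conditions on $S$. As $e$ ranges over the compact $2$-sphere, these subspaces of codimension $8$ sweep out a closed semialgebraic set of codimension at least $6$.

The $1$-jets admitting an aligned vector therefore form a closed set which is a countable union of submanifolds of codimension at least $6$. Avoiding a closed set of jets is an open condition. By Thom's transversality theorem \cite{GG}, the metrics whose $1$-jets are transverse to all these submanifolds are dense. Since $\dim U=4<6$, such jets avoid them.
\end{proof}

\section{Examples}

For a spherically symmetric body with unequal radial and tangential densities, Theorem \ref{rep} says that total alignment holds iff the tangential density has zero spatial gradient. In the static case this recovers the condition of \cite{VB} that the material radius be proportional to the area radius.

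We now show that total alignment with rotation and three distinct densities is compatible with the Einstein equations. In units with $8\pi G=1$, and for an equation of state $\rho(n_1,n_2,n_3)$ symmetric in its arguments, these read \cite{KS}
\[
G_{\mu\nu}=\mathrm{diag}(\rho,p_1,p_2,p_3),\qquad
p_\al=n_\al\frac{\pa\rho}{\pa n_\al}-\rho ,
\]
in a principal tetrad. Both constructions are local.

\subsection{The rigidly rotating case}

Take any equation of state, and any state with distinct densities at which $\pa p_1/\pa n_1\ne0$. Consider
\begin{align*}
g&=-N^2(dt+A\,dy)^2+dx^2+Y^2dy^2+Z^2dz^2,\\
k&=n_1^2dx^2+n_2^2Y^2dy^2+n_3^2Z^2dz^2,
\end{align*}
where $N,A,Y,Z,n_1$ depend on $x$ only and $n_2,n_3$ are constants. This configuration is of class 0 and satisfies \eqref{A3}. Put
\[
a=\frac{N'}N,\quad b=\frac{Y'}Y,\quad c=\frac{Z'}Z,\quad w=\frac{NA'}{2Y},\quad s=a+b+c .
\]
The vorticity has magnitude $|w|$. The Gauss--Codazzi and Riccati equations for the flat hypersurfaces $x=\mathrm{const}$ give
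\begin{gather*}
R_{00}=a'+sa+2w^2,\qquad R_{22}=-b'-sb+2w^2,\qquad R_{33}=-c'-sc,\\
R_{02}=w'+(2a+c)w,\qquad G_{11}=ab+bc+ca+w^2,
\end{gather*}
and the other off-diagonal components vanish. With $P=p_1+p_2+p_3$, impose
\begin{gather*}
R_{00}=\tfrac12(\rho+P),\qquad R_{02}=0,\qquad
R_{\al\al}=p_\al+\tfrac12(\rho-P)\quad(\al=2,3),\\
p_1'=-(\rho+p_1)a-(p_1-p_2)b-(p_1-p_3)c .
\end{gather*}
This is a regular system of ordinary differential equations for $(a,b,c,w,n_1)$. The one remaining Einstein equation is $C=0$, where $C=ab+bc+ca+w^2-p_1$. Substitution gives $C'=-2sC$, so it suffices to impose it initially.

Choose initially $w\ne0$, $b=1$, $c=0$ and $a=p_1-w^2$, and recover $N,Y,Z,A$ by quadratures. Since $(D_{e_2}k)(e_1,e_2)=(n_1^2-n_2^2)b\ne0$, we have $S\neq0$. Every such equation of state thus admits rotating, totally aligned solutions with $S\ne0$. The material metric is determined along with the solution.

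\subsection{The rotating and expanding case}

Shear-free barotropic perfect fluids with $\rho+p\ne0$ were long conjectured to be either non-rotating or non-expanding, and a proof has recently been announced \cite{Bassett}. In view of \eqref{law}, one may ask whether the Einstein equations force the same alternative on totally aligned media. The following solution shows that they do not.

Let $k=y^{-2}(dx^2+dy^2)+dz^2$ on $y<0$, and take the class 1 frame with $e^{-\phi}=-y$. Then $[F_1,F_2]=\cos t\,F_1-\sin t\,F_2$. Define $g$ by declaring
\[
u=\nu\,\pa_t,\qquad e_1=nF_1+vu,\qquad e_2=F_2,\qquad e_3=\tfrac12\pa_z
\]
to be orthonormal, where $\nu>0$, $n>0$ and $v$ are functions of $t$. The densities are $(n,1,\frac12)$ and $A_2=A_3=0$, so \eqref{A3} holds. The metric is the product of a three-dimensional metric and a line.

Write a dot for $u$, so that $\Theta=\Theta_{11}=-\dot n/n$, and put
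\begin{gather*}
m=\cos t,\qquad q=n\sin t,\qquad\mu=\nu/n,\qquad Q=\mu(v^2+n^2-1),\\
B=\tfrac12(mv-Q),\qquad a=\dot v+\Theta v,\qquad J=va-\Theta .
\end{gather*}
Note that $\dot m=-\mu q$ and $\dot q=n^2\mu m-\Theta q$. With $f=e_1-vu$, the commutators are
\[
[u,f]=-\Theta f+n^2\mu\,e_2,\qquad[u,e_2]=-\mu f,\qquad[f,e_2]=mf-qe_2 .
\]
In particular $2\omega_3=-v(m-\mu v)$. The Levi-Civita connection is
\[
\nabla u=\lambda_1e_1+\lambda_2e_2,\qquad
\nabla e_1=\lambda_1u+\lambda_3e_2,\qquad
\nabla e_2=\lambda_2u-\lambda_3e_1,
\]
where the values of the one-forms $\lambda_i$ on $(u,f,e_2)$ are
\[
\lambda_1=(a,-J,B),\qquad\lambda_2=(\mu v,B-mv,0),\qquad\lambda_3=(\mu-B,vB-m,q).
\]
Indeed, this connection is metric and reproduces the three commutators. Its curvature forms are
\[
\mathcal R_1=d\lambda_1+\lambda_2\wedge\lambda_3,\quad
\mathcal R_2=d\lambda_2-\lambda_1\wedge\lambda_3,\quad
\mathcal R_3=d\lambda_3-\lambda_1\wedge\lambda_2 .
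\]
Since $f$ and $e_2$ annihilate functions of $t$, one finds
\begin{align*}
G_{12}&=\mathcal R_1(u,e_2)=\dot B-\mu(J-vq),\\
G_{02}&=\mathcal R_1(e_1,e_2)=mJ-qQ+vG_{12},\\
G_{01}&=-\mathcal R_2(e_1,e_2)=q\Theta-(m-\mu v)Q,\\
G_{00}&=-\mathcal R_3(e_1,e_2)=2mvB-B^2-m^2-q^2+vG_{01},\\
G_{11}&=-\mathcal R_2(u,e_2)=B^2+\mu Q+aq .
\end{align*}
The product structure gives $G_{03}=G_{13}=G_{23}=0$ and $G_{33}=G_{11}+G_{22}-G_{00}$.

Now set
\[
v=\Big(1-n^2+\frac{7n^2}{2m^2}\Big)^{1/2},\qquad
\nu=\frac{2m^3(v-4\sqrt2\,m)}{7n},
\]
and let $n(t)$ be the solution, near $t=\pi/4$, of
\begin{equation}\label{ode}
n\frac{dn}{dt}\sin t=(1-n^2)m-4\sqrt2\,m^2v,\qquad n(\pi/4)=2 .
\end{equation}
These choices give $Q=7\mu n^2/(2m^2)$ and $B=2\sqrt2\,m^2$. Therefore
\[
J=\frac{n^2}{2}\,u\Big(\frac{v^2+n^2-1}{n^2}\Big)=\frac{qQ}{m},\qquad
\dot B=-\frac{2\mu qB}{m}=\mu(J-vq),
\]
so that $G_{12}=G_{02}=0$. Also, by \eqref{ode},
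\[
G_{01}=-\mu\Big[n\frac{dn}{dt}\sin t+m(n^2-1)+2Bv\Big]=0 .
\]
The Einstein tensor is thus diagonal. Call its entries $\rho,p_1,p_2,p_3$. The contracted Bianchi identities read
\begin{equation}\label{bi}
\begin{gathered}
\dot\rho=-\Theta(\rho+p_1),\qquad
v\dot p_1=-(\rho+p_1)a-(p_1-p_2)q,\\
mp_2=(m-\mu v)p_1-\mu v\rho .
\end{gathered}
\end{equation}

At $t=\pi/4$ we have $m=1/\sqrt2$, $v=5$, $\mu=m/28$, $Q=m$, $q=B=J=2m$, $dn/dt=-23/2$ and $a=27m/56$. Hence
\begin{gather*}
\Theta=\frac{23}{56\sqrt2},\qquad\omega_3=-\frac{115}{56\sqrt2},\\
(\rho,p_1,p_2,p_3)=\frac1{14}(77,35,15,-27),\qquad
\frac{\dot p_1}{\dot\rho}=\frac{47}{115}.
\end{gather*}

It remains to exhibit an equation of state. As $dn/dt\ne0$, we may regard $\rho$ and the $p_\al$ as functions of $n$. Near $(2,1,\frac12)$ define
\[
\hat\rho(n_1,n_2,n_3)=\rho(n_1)+(\rho+p_2)(n_1)\,\ln n_2+(\rho+p_3)(n_1)\,\ln(2n_3),
\]
and extend $\hat\rho$ by symmetry to the disjoint permuted neighbourhoods. Along the solution $\hat\rho=\rho$ and $n_\al\,\pa\hat\rho/\pa n_\al-\hat\rho=p_\al$. For $\al=2,3$ this holds by construction, and for $\al=1$ it is the first equation in \eqref{bi}.

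We have obtained a totally aligned solution of the Einstein equations for elastic matter with the equation of state $\hat\rho$. Near $t=\pi/4$ it expands along $e_1$, rotates about $e_3$, and satisfies the dominant energy condition strictly. Hence \eqref{law} cannot be strengthened to $\Theta\,\omega_\ga=0$, even under the field equations and that energy condition.

\begin{thebibliography}{99}

\bibitem{CQ} B. Carter and H. Quintana, \emph{Foundations of general relativistic high-pressure elasticity theory}, Proc. R. Soc. Lond. A \textbf{331} (1972), 57--83.

\bibitem{KM} J. Kijowski and G. Magli, \emph{Relativistic elastomechanics as a Lagrangian field theory}, J. Geom. Phys. \textbf{9} (1992), 207--223.

\bibitem{KS} M. Karlovini and L. Samuelsson, \emph{Elastic stars in general relativity: I. Foundations and equilibrium models}, Class. Quantum Grav. \textbf{20} (2003), 3613--3648; arXiv:gr-qc/0211026.

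\bibitem{ABS} L. Andersson, R. Beig and B. G. Schmidt, \emph{Rotating elastic bodies in Einstein gravity}, arXiv:0811.0932.

\bibitem{BCV} I. Brito, J. Carot and E. G. L. R. Vaz, \emph{General spherically symmetric elastic stars in relativity}, arXiv:0911.1425.

\bibitem{ANPR} A. Alho, J. Nat\'ario, P. Pani and G. Raposo, \emph{Spherically symmetric elastic bodies in general relativity}, arXiv:2307.03146.

\bibitem{VB} E. G. L. R. Vaz and I. Brito, \emph{Analysing the elasticity difference tensor of general relativity}, Gen. Relativ. Gravit. \textbf{40} (2008); arXiv:0706.2319.

\bibitem{Brito} I. Brito, \emph{Advances in general relativistic elasticity: a mathematical approach}, doctoral thesis, Universidade do Minho.

\bibitem{Mokhov} O. I. Mokhov, \emph{Compatible flat metrics}, arXiv:math/0201224.

\bibitem{DY} D. M. DeTurck and D. Yang, \emph{Existence of elastic deformations with prescribed principal strains and triply orthogonal systems}, Duke Math. J. \textbf{51} (1984), 243--260.

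\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{Bassett} B. A. Bassett, \emph{General relativity is rigid}, arXiv:2612.17592.

\end{thebibliography}

\end{document}
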